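# Gustafson integrals over local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derkachov, Manashov and Valinevich found analogs of Gustafson's integrals in which Euler's gamma function is replaced by the gamma function of the field $\mathbb C$. We prove these identities over every local field, with arbitrary Langlands parameters in place of characters. We also extend the symplectic integral to transformations between integrals of any two ranks.

## 1. Introduction

Gustafson [G] evaluated Mellin–Barnes integrals attached to the root systems $A_n$ and $C_n$. Derkachov, Manashov and Valinevich obtained complex versions from $\mathrm{SL}(2,\mathbb C)$ spin chains. The first integral, of type $A$, appears in [DMV1]. The second, of type $C$, and a third, of mixed type, are the main results of [DMV2].

The first two were proved directly in [DM], where transformations between different ranks were conjectured. Sarkissian and Spiridonov [SS] obtained those transformations by degenerating the elliptic identities of Rains [R]. The complex identities in these papers all rest on Euler's gamma function, through residue calculus or limits.

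The gamma function of $\mathbb C$ is Tate's local factor, and the integration variables are characters of $\mathbb C^\times$. One can therefore ask whether the identities hold over an arbitrary local field $F$. We show that all three do, provided one integrates over all tempered Langlands parameters. The second integral becomes the case $m=0$ of

$$\int_{\mathcal X_n}\Gamma(\sigma\otimes\rho)\,d\nu(\rho)=\frac{\Gamma(\Lambda^2\sigma)}{\Gamma(\det\sigma\,|\cdot|^{-m})}\int_{\mathcal X_m}\Gamma(\sigma^\vee|\cdot|^{1/2}\otimes\rho)\,d\nu(\rho).$$

Here $\dim\sigma=2n+2m+2$, and $\mathcal X_n$ is the set of tempered symplectic parameters of dimension $2n$. We also prove a balanced version, and allow a similitude character, which over $\mathbb C$ gives the half-integer case. For $F\ne\mathbb C$ the integrals include discrete series and supercuspidal terms, even when $\sigma$ is a sum of characters.

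Barnes identities for $p$-adic $\mathrm{GL}(2)$ were studied by Li [L], and Selberg's integral over local fields by Fu and Zhu [FZ]. We know of no earlier higher-rank Gustafson identity for the gamma factors of a field other than $\mathbb C$.

The proof writes both sides as spectral expansions of orbital integrals that are Fourier transforms of each other. It uses the Rankin–Selberg and Jacquet–Shalika functional equations; the exact form of the latter is taken from the recent preprints [JLST, Ra]. The symplectic measure arises from a spectral limit, an idea due to Beuzart-Plessis [B1] and applied to $p$-adic Shalika models by Duhamel [Du].

Section 2 defines the measures and states the results we quote. Section 3 computes the spectral expansions, and Section 4 states and proves the identities. Section 5 is a summary. Two lemmas on the measures are proved in the appendices.

## 2. Gamma functions and Whittaker models

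### 2.1. Parameters and Sklyanin measures

Fix a nontrivial additive character $\psi$ of $F$ and the self-dual measure $dt$. Put $d^\times t=dt/|t|$ and $\hat\Phi(y)=\int\Phi(v)\psi(vy^t)\,dv$.

A *parameter* is a semisimple complex representation of the Weil group $W_F$, or of $W_F\times \mathrm{SU}(2)$ if $F$ is non-Archimedean. It is *tempered* if it is unitary. One-dimensional parameters are characters of $F^\times$. We write $\sigma\tau=\sigma\otimes\tau$ and $\sigma_x=\sigma|\cdot|^x$. Every parameter has the form $\bigoplus\sigma^{(j)}_{x_j}$ with $\sigma^{(j)}$ tempered and real *exponents* $x_j$. Put $|\sigma|=\sum x_j\dim\sigma^{(j)}$.

In terms of the Artin local factors, define

$$\Gamma(\sigma)=\varepsilon(1,\sigma^\vee,\psi)\frac{L(0,\sigma)}{L(1,\sigma^\vee)}=\gamma(1,\sigma^\vee,\psi)=\gamma(0,\sigma,\psi^{-1})^{-1}.$$

This function is multiplicative in direct sums. Replacing $\psi$ by $\psi^{-1}$ gives $\bar\Gamma(\sigma)=\det\sigma(-1)\,\Gamma(\sigma)$, and the complex conjugate of $\Gamma(\sigma)$ is $\bar\Gamma(\bar\sigma)$. For a character with exponent in $(0,1)$, Tate's formula reads

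$$\int\hat\Phi\,\chi\,d^\times t=\Gamma(\chi)\int\Phi\,\chi^{-1}dt.\tag{2.1}$$

Let $\mathcal T_n$ be the set of tempered parameters of dimension $n$. Fix a unitary character $\omega$ and put $\varkappa_r=\omega(-1)^{r(r-1)/2}$. Let $\mathcal X_n\subset\mathcal T_{2n}$ consist of the parameters that preserve a symplectic form up to the factor $\omega$. Points of $\mathcal T_n$ and $\mathcal X_n$ have the form

$$\pi=\bigoplus_{j=1}^a\delta_j|\cdot|^{it_j},\qquad \rho=\bigoplus_{j=1}^a\big(\delta_j|\cdot|^{it_j}\oplus\omega\delta_j^\vee|\cdot|^{-it_j}\big)\oplus\rho^{(1)}\oplus\dots\oplus\rho^{(b)}.$$

The $\delta_j$ are irreducible, and the $\rho^{(j)}$ are distinct, irreducible and $\omega$-symplectic. At generic points the $t_j$ are local coordinates. Let $\Gamma^*(\tau)$ be the leading Laurent coefficient of $\Gamma(\tau_s)$ at $s=0$. The Sklyanin measures are

$$\mathcal D\pi=\frac1{\Gamma^*(\pi\pi^\vee)}\prod_j\frac{dt_j}{2\pi},\qquad \mathcal D\rho=\frac{2^{-b}}{\Gamma^*(\omega^{-1}\mathrm{Sym}^2\rho)}\prod_j\frac{dt_j}{2\pi}.\tag{2.2}$$

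Their positive versions are

$$d\mu(\pi)=\det\pi(-1)^{n-1}\mathcal D\pi,\qquad d\nu(\rho)=\varkappa_{n+1}\mathcal D\rho .$$

Until Section 4.4 we assume $\operatorname{char}F=0$. Under the local Langlands correspondence, $\mu$ is the Plancherel measure of $\mathrm{GL}_n(F)$ for $dg=|\det g|^{-n}\prod dg_{ij}$; see [HII] and [B1, §2.13]. We write $\mu^0$ for its measures on the fibres of $\pi\mapsto\det\pi$, relative to the Plancherel measure of $F^\times$.

To see that $\nu\ge0$, note that the phase of $\Gamma^*(\omega^{-1}\mathrm{Sym}^2\rho)$ is the root number of this orthogonal parameter. For Archimedean $F$ the explicit root numbers give $\varkappa_{n+1}$. Otherwise it is the obstruction to lifting to the spin group [D2]. This is again $\varkappa_{n+1}$, because $-1\in\mathrm{Sp}_{2n}$ acts on the spinors of the adjoint representation by $(-1)^{n(n+1)/2}$, and $\omega$ is a square exactly when $\omega(-1)=1$.

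Let $C(\tau)$ be the analytic conductor of a tempered parameter. It is $q^{a(\tau)}$ for non-Archimedean $F$. Otherwise it is $\prod(1+|\lambda_j|)^{[F:\mathbb R]}$, where $(\lambda_j)$ is the infinitesimal character. Stirling's formula, or the decomposition by ramification breaks, gives

$$\begin{gathered}|\Gamma(\tau_x)|\ll C(\tau)^{x-1/2}\ \ (x>0),\qquad |\Gamma(\tau_x)|\asymp C(\tau)^{x-1/2}\ \ (0<x<1),\\ C(\tau)^{-\dim\pi}\ll \frac{C(\tau\pi)}{C(\pi)^{\dim\tau}}\ll C(\tau)^{\dim\pi},\quad C(\Lambda^2\pi)\ll C(\pi)^{\dim\pi-1},\quad C(\det\pi)\ll C(\pi).\end{gathered}\tag{2.3}$$

**Lemma 1.** *The measures of $\{C\le Q\}$ in $(\mathcal T_n,\mu)$ and in $(\mathcal X_n,\nu)$ are $O(Q^{n+\epsilon})$. For non-Archimedean $F$ the constant depends only on $q,n,\epsilon$ and the conductors of $\omega,\psi$.*

The proof is in Appendix B. Suppose $\sigma$ has dimension $2r$, positive exponents, and $|\sigma|<r-n$. By (2.3) and Lemma 1,

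$$I_n(\sigma)=\int_{\mathcal X_n}\Gamma(\sigma\rho)\,d\nu(\rho)\qquad(I_0=1)$$

converges absolutely. It is holomorphic in the twists of the summands of $\sigma$, and the integral of the absolute value grows at most polynomially in their conductors.

### 2.2. Whittaker functions

Let $G=G_k=\mathrm{GL}_k(F)$, and let $N$ be the upper unipotent group with $\psi(u)=\psi(\sum u_{i,i+1})$. Let $e$ be the last basis row and $P$ its stabilizer. With $w_k$ the antidiagonal permutation matrix, put $\iota g=w_k\,{}^tg^{-1}w_k$. Right translation is denoted by $R$.

A Whittaker function is *tempered* if it and all its derivatives are

$$O\Big(\delta^{1/2}(a)(1+\|\log|a|\|)^d\prod(1+|a_i/a_{i+1}|)^{-A}\Big)$$

in Iwasawa coordinates, for some $d$ and all $A$. For non-Archimedean $F$, conditions on derivatives are replaced throughout by invariance under an open subgroup.

We use the following standard facts; see [B1, §§2.13–2.14], and [LM, Lemma 4.4] for the normalization.

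For $\pi\in\mathcal T_k$, the Whittaker model $\mathcal W(\pi,\psi^{\pm1})$ consists of tempered functions. Restriction to $P$ identifies its Hilbert completion with $L^2(N\backslash P,\psi^{\pm1})$, and every smooth function of compact support modulo $N$ occurs as a restriction. The invariant pairing between dual models is $\langle W,W'\rangle=\int_{N\backslash P}WW'$.

The component $f[\pi]$ of a Whittaker function $f$ is defined by $\langle f[\pi],W\rangle=\int_{N\backslash G}fW$ for $W$ in the dual model. Parseval's formula holds with the measure $\mu$. For a Harish-Chandra Schwartz function $\phi$,

$$W_\phi(g,g'):=\int_N\phi(g^{-1}ug')\psi(u)\,du=\int W_{\phi,\pi}(g,g')\,d\mu(\pi),\tag{2.4}$$

where $W_{\phi,\pi}(g,\cdot)=W_\phi(g,\cdot)[\pi]$. The map $\pi\mapsto W_{\phi,\pi}$ is a Schwartz function with values in tempered Whittaker functions, and is continuous in $\phi$. It has compact support if $F$ is non-Archimedean. The functions $W_{\phi,\pi}(\cdot,1)$ are dense in $\mathcal W(\pi^\vee,\psi)$. The Harish-Chandra space is stable under spectral multiplication by $C_c^\infty(\mathcal T_k)$.

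Since $\iota$ preserves $\mu$ and (2.4), the pairing can equally be computed on $\iota P$, the stabilizer of the first basis column $e_1$. Put $\eta(b)=b^{-1}e_1$ and choose $b_\eta$ with $\eta(b_\eta)=\eta$. For $b=pb_\eta$ one has $db=|\det b|\,dp\,d\eta$. Hence, weakly,

$$f[\pi]=\int_{F^k}\pi(b_\eta)^{-1}\xi_\eta\,d\eta,\qquad \xi_\eta(p)=f(pb_\eta)|\det pb_\eta|\quad(p\in\iota P).\tag{2.5}$$

The norm of $\xi_\eta$ does not depend on $\pi$.

### 2.3. Functional equations

**Unequal ranks** [JPS2, J]. Let $k<l$, $\sigma\in\mathcal T_l$, $\pi\in\mathcal T_k$, $W\in\mathcal W(\sigma,\psi^{-1})$ and $W'\in\mathcal W(\pi,\psi)$. Put $w=\begin{pmatrix}0&1_{l-k}\\1_k&0\end{pmatrix}$. For $0<x<1$,

$$\begin{aligned}&\int\!\!\int_{N\backslash G_k} W\begin{pmatrix}g&&\\X&1_{l-k-1}&\\&&1\end{pmatrix}W'(g)|\det g|^{x-\frac{l-k}2}dg\,dX\\&\qquad=\det\pi(-1)^{l-1}\,\Gamma(\sigma_x\pi)\int_{N\backslash G_k} W(\mathrm{diag}(1,b)w)W'(b)|\det b|^{x-1+\frac{l-k}2}db.\end{aligned}\tag{2.6}$$

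We integrate over $X$ row by row from the top. Section 3.2 shows that this converges for $\operatorname{Re}x>0$, so it gives the usual analytic continuation.

**Equal ranks** [JPS2, J]. Let $\tau\in\mathcal T_l$ and $W'\in\mathcal W(\tau,\psi)$. Put

$$A(eg)=\int_{N\backslash P}(WW')(pg)|\det pg|^{s-1}dp.$$

Define $\tilde A$ in the same way from $W(w_l\,{}^tg^{-1})$, $W'(w_l\,{}^tg^{-1})$ and $1-s$. For $0<s<1$ both are continuous on $F^l\setminus0$, and

$$\int A(v)\Phi(v)\,dv=\det\tau(-1)^{l-1}\Gamma(\sigma\tau_s)\int\tilde A(v)\hat\Phi(-v)\,dv.\tag{2.7}$$

**Exterior square.** Embed $S=\mathrm{GL}_r(F[\epsilon]/\epsilon^2)$ in $G_{2r}$ by replacing each entry $a+b\epsilon$ by $\begin{pmatrix}a&b\\0&a\end{pmatrix}$. For $h=(1+\epsilon X)\bar h$ with $\bar h\in G_r$, put $\theta(h)=\omega(\det\bar h)\psi(\operatorname{tr}X)$. We write $U_S=U\cap S$ for any subgroup $U$. The Jacquet–Shalika integral is

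$$J(s,W,\Phi)=\int_{N_S\backslash S}W(h)\theta(h)^{-1}\Phi(e\bar h)|\det\bar h|^s\,dh.$$

By the estimates of [JS, §§5, 7], for $\operatorname{Re}s>0$ it converges absolutely and is continuous in tempered $W$ and Schwartz $\Phi$. It does not vanish identically on any $\mathcal W(\pi,\psi)$: let $\Phi$ tend to the delta function at $e$ and prescribe $W|_P$.

Let $J^\sharp$ be the same integral for $(\psi^{-1},\omega^{-1})$, and put $\Phi^\sharp(v)=\hat\Phi(vw_r)$. For $\pi\in\mathcal T_{2r}$, $W\in\mathcal W(\pi,\psi)$ and $0<s<1$,

$$J^\sharp(1-s,W\circ\iota,\Phi^\sharp)=\varkappa_r\,\gamma(s,\omega^{-1}\Lambda^2\pi,\psi)\,J(s,W,\Phi).\tag{2.8}$$

This is the customary equation after the substitution $h\mapsto hw_r$, which produces $\varkappa_r$. For Archimedean $F$ it is proved in [JLST]. For $p$-adic $F$, generic $\pi$ and $\omega=1$ it is [Ra] combined with [CST], and twisting gives it whenever $\omega$ is a square.

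The remaining $\omega$ follow by the usual global argument. Realize $F$ as a completion of a number field at a place $v$. Extend $\omega$ to a Hecke character that is unramified, hence a square, at every other finite place. For a cuspidal $\Pi$, compare the functional equation of the global integral [JS] with Shahidi's functional equation [Sh], whose local factors are the Artin ones [CST, She]. Equation (2.8) holds away from $v$, so it holds for $\Pi_v$. Such $\Pi_v$ approximate every tempered representation [B2, §3.7], and both sides of (2.8) are continuous in $\pi$ near the tempered dual.

## 3. Spectral expansions

### 3.1. Orbital integrals

Let $G=G_{2r}$. The quotient $S\backslash G$ is the variety of matrices $E$ with $E^2=0$ and rank $r$. Both it and $S\backslash(G\times F^r)$ are quasi-affine, so their unipotent orbits are closed.

Let $\mathcal S_r$ be the space of Schwartz sections on $S\backslash(G\times F^r)$ with the transformation law $\Psi(hg,v)=\theta(h)^{-1}\Psi(g,v\bar h)$. Restriction to closed subvarieties, integration along fibres and partial Fourier transforms act continuously on such spaces; see [CS] for the general theory. The functions

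$$\Psi(g,v)=\int_S\phi(h^{-1}g)\theta(h)^{-1}\Phi(v\bar h)\,dh,\tag{3.1}$$

with $\phi,\Phi$ Schwartz, span a dense subspace, and the formulas below extend from them by continuity.

Put

$$f_\Psi(g)=\int_{N_S\backslash N}\Psi(ug,e)\psi(u)\,du .$$

With $\phi^{(s)}=\phi|\det|^{s/2}$, we have $f_\Psi(g)|\det g|^{s/2}=J(s,W_{\phi^{(s)}}(\cdot,g),\Phi)$. Thus for $s>0$, by (2.4),

$$f_\Psi|\det|^{s/2}=\int f_{s,\sigma}\,d\mu(\sigma),\qquad f_{s,\sigma}(g)=J(s,W_{\phi^{(s)},\sigma}(\cdot,g),\Phi).\tag{3.2}$$

By Fubini's theorem, $f_{s,\sigma}$ is the $\sigma$-component of the left side. It is a Schwartz function of $\sigma$. Write $B_s(\sigma)=f_{s,\sigma}(1)$.

Define $\Psi^\sharp(\iota g,v)=|\det g|^{1/2}\hat\Psi(g,vw_r)$, with the Fourier transform taken in $v$. This is (3.1) for the characters $(\psi^{-1},\omega^{-1})$ and the functions $(\phi^{(1)}\circ\iota,\Phi^\sharp)$. We mark all objects attached to it by $\sharp$. Equation (2.8) gives

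$$B^\sharp_{1-s}(\sigma^\vee)=\varkappa_r\,\Gamma(\omega_{1-s}\Lambda^2\sigma)\,B_s(\sigma),\qquad 0<s<1.\tag{3.3}$$

For $r=n+m+1$, consider the orbital integral

$$O_n(t)=\int_{N_S\backslash N}\int_{F^n}\Psi\big(u,(0_m,t,y)\big)\psi(u)\,dy\,du .$$

It is a Schwartz function of $t\in F$, and Fourier inversion gives

$$O^\sharp_m=\widehat{O_n}.\tag{3.4}$$

**Lemma 2.** *For $\Psi\in\mathcal S_n$,*

$$\mathcal P(\Psi):=\int_{N_S\backslash N}\int_{F^n}\Psi(u,v)\psi(u)\,dv\,du=\int_{\mathcal X_n}B_1(\rho^\vee)\,d\nu(\rho).$$

*Proof.* We have $\mathcal P(\Psi)=O_0^\sharp(0)$ and $O^\sharp_0(t)=\omega(t)^{-n}f_{\Psi^\sharp}(t\cdot1)$. By (3.2), Mellin inversion and (3.3),

$$\int O_0^\sharp(t)|t|^{ns}d^\times t=\varkappa_n\int_{\det\pi=\omega^{-n}}\Gamma(\omega_s\Lambda^2\pi)B_{1-s}(\pi)\,d\mu^0(\pi).$$

Divide by $\Gamma(|\cdot|^{ns})$ and let $s\to0^+$. The left side tends to $O^\sharp_0(0)$ by (2.1). The limit of the right side is given by Lemma A in Appendix A. ∎

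### 3.2. Expansion of the orbital integral

**Proposition 3.** *Let $r=n+m+1$ and $0<2rx<m+1$. For $\Psi\in\mathcal S_r$,*

$$O_n(1)=\omega(-1)^{nr}\int_{\mathcal T_{2r}}I_n(\sigma_x)\,B_{1-2x}(\sigma)\,d\mu(\sigma).\tag{3.5}$$

*Proof.* For $n=0$ this is (3.2). Otherwise we construct elements of $\mathcal S_n$ from $\Psi$ and apply Lemma 2 to them. Put $k=2n$ and split matrices into blocks of sizes $k$ and $2m+2$.

For $0\le j\le2m+1$, let $U_j$ be the group of matrices whose

- upper left block is the identity, and lower right block is upper unipotent;
- lower left block is supported in rows $k+1,\dots,k+j$;
- upper right block is supported in columns $k+j+2,\dots,2r$.

The lower right block defines a character $\psi$ of $U_j$, equal to $\theta$ on $(U_j)_S$. Put

$$\ell_j(\Psi)=\int_{(U_j)_S\backslash U_j}\Psi(u,e)\psi(u)\,du .$$

Let $z_j(v)$ be the unipotent matrix with $v\in F^k$ at the start of row $k+j$. Let $c_j(y)$ be the one with $y\in F^k$ at the top of column $k+j+1$. Call a vector *even* or *odd* if it is supported in even or odd positions.

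Put $C_0=U_0$ and $C_j=U_{j-1}\cap U_j$. The matrices $c_j(y)$ and $z_j(v)$ normalize $(C_j,\psi)$. The $2\times2$ block form of $S$ shows that $c_j(y)C_j$ meets $S$ exactly when $y$ is odd, and that $z_j(v)C_j$ meets $S$ exactly when $v$ is even. In these cases the factor from $C_j$ can be chosen in $\ker\psi$, and the resulting element of $S$ lies in $\ker\theta$ and fixes $e$.

*Step 1: descent to rank $n$.* For $g\in G_k$ in the upper left corner and $v\in F^n$, put

$$T\Psi(g,v)=|\det g|^{-m-1}\int_{y\text{ even}}\ell_0\big(R(c_0(y)g)\Psi\big)\psi(vy)\,dy .$$

The orbit of $G_kN$ through the base point of $S\backslash G$ is closed. Indeed, it consists of the $E$ that preserve the span of the last $2m+2$ basis rows and are conjugate there to $\epsilon$ by an upper unipotent matrix.

An element $h\in S\cap G_k$ has Jacobian $|\det\bar h|^{2m+1}$ on $(U_0)_S\backslash U_0$ and $|\det\bar h|$ on the variable $y$. Hence $T$ maps $\mathcal S_r$ continuously to $\mathcal S_n$. The definitions give

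$$f_{T\Psi}(g)=|\det g|^{-m-1}f_\Psi(g),\qquad \int T\Psi(1,v)\,dv=\ell_0(\Psi),\tag{3.6}$$

and $T\circ R(u)=\psi(u)^{-1}T$ for $u\in U_0$.

*Step 2: exchange of roots.* This is the standard device of Rankin–Selberg theory. Let $L$ be a continuous linear map on a smooth representation of moderate growth, transforming by $\psi^{-1}$ under $U_{j-1}$. Then

$$L\circ R\big(z_j(v)c_j(y)\big)=\psi(-vy)\,L\circ R(z_j(v)).$$

Differentiating in $y$ shows that $L(R(z_j(v))\Psi)$ decreases rapidly in $v$. So $\int L\circ R(z_j(v))\,dv$ is a continuous map, and it transforms by $\psi^{-1}$ under $U_j$.

This operation takes $\ell_{j-1}$ to $\ell_j$. To see this, put

$$H(v,y)=\int_{(C_j)_S\backslash C_j}\Psi(uc_j(y)z_j(v),e)\psi(u)\,du.$$

Then $\ell_{j-1}(R(z_j(v))\Psi)=\int_{y\text{ even}}H(v,y)\,dy$ and $\ell_j(\Psi)=\int_{v\text{ odd}}H(v,0)\,dv$. For even $v'$ we have $H(v+v',y)=\psi(v'y)H(v,y)$. The claim follows by Fourier inversion in $(y,v')$.

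Apply the operation to $T$ for $j=1,\dots,2m+1$, and call the result $T'$. Choose a Schwartz function $\beta$ on $F^k$ with $\beta(0)=1$ and $\hat\beta$ of compact support. For $\lambda\in F^\times$ put

$$\Psi_\lambda=\int_{F^k}\beta(\lambda v)\psi(v_1)\,T'\big(R(z_{2m+2}(v))\Psi\big)\,dv\ \in\ \mathcal S_n .$$

We compute $\lim_{\lambda\to0}\mathcal P(\Psi_\lambda)$ in two ways.

*Step 3: the geometric limit.* Let $N_k=N\cap G_k$. By (3.6) and Step 2,

$$\mathcal P(T'\Psi)=\int_{(N_k)_S\backslash N_k}\ell_{2m+1}(R(u)\Psi)\psi(u)\,du .$$

Let $w$ be as in (2.6) with $l=2r$, and put $N'=w^{-1}Nw$. Then $N'\cap P=U_{2m+1}N_k$, and the $z_{2m+2}(v)$ represent its cosets in $N'$. So $\mathcal P(\Psi_\lambda)$ is the integral of $\Psi$ over the closed $N'$-orbit of $(1,e)$, with the cutoff $\beta(\lambda v)$.

The group $N'_S$ moves $e$ over all vectors $(y,0_m,1)$. Also $w\in S$ and $\theta(w)=\omega(-1)^{n(m+1)}$. Dominated convergence gives

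$$\lim_{\lambda\to0}\mathcal P(\Psi_\lambda)=\omega(-1)^{n(m+1)}\,O_n(1)\big|_{R(w)\Psi}.\tag{3.7}$$

*Step 4: the spectral limit.* Note that $0<x<1/2$, and write $f_\sigma=f_{1-2x,\sigma}$. Pair $f_{\Psi_\lambda}|\det|^{1/2}$ with $W'\in\mathcal W(\rho,\psi)$, where $\rho\in\mathcal X_n$, and insert (3.6) and (3.2).

The integrations defining $T'$ produce the left side of (2.6). By Step 2 that expression is continuous on tempered Whittaker functions, so it commutes with the integral over $\sigma$. On the right side of (2.6), $z_{2m+2}(v)$ acts by the factor $\psi(-v\eta(b))$. Since $\det\rho=\omega^n$, we obtain

$$\big(f_{\Psi_\lambda}|\det|^{1/2}\big)[\rho^\vee]=\omega(-1)^n\int\Gamma(\sigma_x\rho)\,(\varphi_\sigma\delta_\lambda)[\rho^\vee]\,d\mu(\sigma),\tag{3.8}$$

where

$$\varphi_\sigma(b)=f_\sigma(\mathrm{diag}(1,b)w)|\det b|^{x+m},\qquad \delta_\lambda(b)=|\lambda|^{-k}\hat\beta\big((e_1-\eta(b))/\lambda\big).$$

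Apply (2.5) to $\varphi_\sigma$. On $N_k\backslash\iota P\cong N_{k-1}\backslash G_{k-1}$, the function $\xi_\eta$ obeys the tempered bound multiplied by $|\det|^{x-1/2}$, and decays rapidly when the first diagonal coordinate is small. As $x<1/2$, it is square integrable. For $\eta$ near $e_1$ it is continuous in $\eta$, and its norm is bounded by a seminorm of $f_\sigma$.

Since $\delta_\lambda$ is an approximate identity in $\eta$, the vector $(\varphi_\sigma\delta_\lambda)[\rho^\vee]$ is bounded independently of $\rho$ and small $\lambda$, and tends to $\xi_{e_1}$.

The same bound holds for all its derivatives along $\iota P$. Indeed, this group acts linearly on $\eta-e_1$, so a derivative of $\delta_\lambda$ has the same form with another $\hat\beta$. Sobolev's inequality on $N_k\backslash\iota P$ now gives

$$\big|(\varphi_\sigma\delta_\lambda)[\rho^\vee](1)\big|\le p(f_\sigma),\qquad (\varphi_\sigma\delta_\lambda)[\rho^\vee](1)\to f_\sigma(w),$$

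with a seminorm $p$ independent of $\rho$ and $\lambda$. By (2.3), Lemma 1 and the rapid decay of $f_\sigma$, the function $|\Gamma(\sigma_x\rho)|\,p(f_\sigma)$ is integrable for $\mu\times\nu$. Lemma 2 and (3.8) therefore yield

$$\lim_{\lambda\to0}\mathcal P(\Psi_\lambda)=\omega(-1)^n\int I_n(\sigma_x)f_\sigma(w)\,d\mu(\sigma).$$

Compare with (3.7), replace $\Psi$ by $R(w)^{-1}\Psi$, and use $nm\equiv nr\pmod 2$. ∎

Put $\chi_\sigma=\omega^r\det\sigma_x\,|\cdot|^{-m}$. Applied to central translates of $\Psi$, (3.5) gives $O_n(t)$ by the same integral with the extra factor $\chi_\sigma(t)|t|^{-1}$. By Mellin inversion, for every character $\chi$ with exponent $2rx-m$,

$$\int O_n\,\chi^{-1}dt=\omega(-1)^{nr}\int_{\chi_\sigma=\chi}I_n(\sigma_x)B_{1-2x}(\sigma)\,d\mu^0(\sigma).\tag{3.9}$$

## 4. Integral identities

In Theorems 4–6, $F$ is any local field and $n\ge1$. All the integrals converge absolutely.

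### 4.1. The second integral and its transformations

**Theorem 4.** *Let $m\ge0$. Let $\sigma$ be a parameter of dimension $2r$ with positive exponents, which are less than $1/2$ if $m\geq1$. Put $\sigma'=\omega^{-1}\sigma^\vee|\cdot|^{1/2}$.*

*(a) If $r=n+m+1$ and $m<|\sigma|<m+1$, then*

$$I_n(\sigma)=\varkappa_r\,\frac{\Gamma(\omega\Lambda^2\sigma)}{\Gamma(\omega^r\det\sigma\,|\cdot|^{-m})}\,I_m(\sigma').\tag{4.1}$$

*(b) If $r=n+m+2$ and $\omega^r\det\sigma=|\cdot|^{m+1}$, then*

$$I_n(\sigma)=\varkappa_{r+1}\,\Gamma(\omega\Lambda^2\sigma)\,I_m(\sigma').\tag{4.2}$$

For $m=0$, part (a) is the second Gustafson integral:

$$\int_{\mathcal X_n}\Gamma(\sigma\rho)\,\mathcal D\rho=\frac{\Gamma(\omega\Lambda^2\sigma)}{\Gamma(\omega^{n+1}\det\sigma)},\qquad\dim\sigma=2n+2,\quad|\sigma|<1.\tag{4.3}$$

*Proof.* Both sides are holomorphic in the twists of the summands, on a convex tube domain. So it suffices to treat $\sigma_x$ with $\sigma$ tempered.

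(a) Let $\chi$ have exponent $2rx-m\in(0,1)$. By (3.4) and (2.1),

$$\int O^\sharp_m\,\chi\,d^\times t=\Gamma(\chi)\int O_n\,\chi^{-1}dt .$$

Expand the right side by (3.9). Expand the left side by (3.9) for $\Psi^\sharp$, with $(n,x,\chi)$ replaced by $(m,\frac12-x,\chi^{-1}|\cdot|)$. The twist $\rho\mapsto\omega^{-1}\rho$ shows that $I_m^\sharp((\sigma^\vee)_{1/2-x})=I_m((\sigma_x)')$. Using (3.3), we get $\int_{\chi_\sigma=\chi}D(\sigma)B_{1-2x}(\sigma)\,d\mu^0=0$, where

$$D(\sigma)=\omega(-1)^{nr}\Gamma(\chi)I_n(\sigma_x)-\omega(-1)^{mr}\varkappa_r\Gamma(\omega\Lambda^2\sigma_x)I_m((\sigma_x)').$$

The function $D$ is continuous and of polynomial growth. The vanishing therefore extends to all $\phi^{(1-2x)}$ in the Harish-Chandra space. There we may multiply $B_{1-2x}$ by any function in $C_c^\infty(\mathcal T_{2r})$, so $DB_{1-2x}=0$ on the fibre. For each $\sigma$, some choice of $\phi,\Phi$ has $B_{1-2x}(\sigma)\ne0$. Hence $D=0$. This is (4.1), because $(n+m)r$ is even.

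(b) Now $\int O_n\,dt$ integrates $\Psi$ over a subspace of dimension $n+1$, and $\int O_m^\sharp\,dt$ integrates $\hat\Psi$ over its annihilator. They are therefore equal. Take $2rx=m+1$ and expand both by (3.9) with $\chi=1$; the complementary ranks are $m+1$ and $n+1$. The same argument gives (4.2), with sign $\varkappa_r\,\omega(-1)^{(n+m)r}=\varkappa_{r+1}$. ∎

### 4.2. The first integral

**Theorem 5.** *Let $\sigma,\tau$ have dimension $n+1$ and positive exponents, with $|\sigma|+|\tau|<1$. Then*

$$\int_{\mathcal T_n}\Gamma(\sigma\pi^\vee)\Gamma(\tau\pi)\,\mathcal D\pi=\frac{\Gamma(\sigma\tau)}{\Gamma(\det\sigma\det\tau)}.\tag{4.4}$$

*Proof.* Convergence follows from (2.3) and Lemma 1. By analytic continuation it suffices to treat $\sigma_x,\tau_x$ with $\sigma,\tau$ tempered. Put $s=2x$ and $\chi=\det\sigma_x\det\tau_x$.

In (2.7) with $l=n+1$, the functions $A$ and $\tilde A$ are homogeneous with characters $\chi|\cdot|^{-n-1}$ and $\chi^{-1}$. Take $\Phi(t,v)=\Phi_0(t)\beta(\lambda v)$ and let $\lambda\to0$. The exponent of $\chi$ lies in $(0,1)$, so dominated convergence applies on both sides. With (2.1) it gives

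$$\int_{F^n}A(1,v)\,dv=\det\tau(-1)^n\,\frac{\Gamma(\sigma_x\tau_x)}{\Gamma(\chi)}\,\tilde A(1,0).\tag{4.5}$$

Put $\varphi(b)=W(\mathrm{diag}(1,b))|\det b|^{x-1/2}$, and define $\varphi'$ likewise from $W'$. Then $\tilde A(1,0)=\int\varphi\varphi'|\det b|\,db$. Write $\psi_v(b)=\psi(v\eta(b))$. Parseval's formula on $G_n$ and (2.6) give

$$A(1,v)=\int\Gamma(\sigma_x\pi^\vee)\bar\Gamma(\tau_x\pi)\,\big\langle(\varphi\psi_{-v})[\pi],(\varphi'\psi_v)[\pi^\vee]\big\rangle\,d\mu(\pi).$$

By (2.5), the two vectors are Fourier transforms in $\eta$ of functions whose $L^2$ norms do not depend on $\pi$. Their pairing is thus absolutely integrable in $v$, uniformly in $\pi$. Its integral is $\int\langle\xi_\eta,\xi'_\eta\rangle\,d\eta=\tilde A(1,0)$.

Choose $W,W'$ with $\tilde A(1,0)\neq0$ and compare with (4.5). Since $\bar\Gamma(\tau_x\pi)\,d\mu=\det\tau(-1)^n\,\Gamma(\tau_x\pi)\,\mathcal D\pi$, this is (4.4). ∎

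### 4.3. The third integral

**Theorem 6.** *Let $\rho\in\mathcal X_n$ and $0<a<1/4$. Let $\sigma$ have dimension $n+1$ and exponents greater than $a$, with $|\sigma|<1+(n-1)a$. Then, with $u=\pi_a$,*

$$\int_{\mathcal T_n}\frac{\Gamma(u\rho)\,\Gamma(\sigma u^\vee)}{\Gamma(\omega\Lambda^2u)}\,\mathcal D\pi=\frac{\Gamma(\sigma\rho)}{\Gamma(\omega\Lambda^2\sigma)}.\tag{4.6}$$

*The identity persists for complex coordinates $t_j$ of $\rho$ with $|\operatorname{Im}t_j|<a$.*

*Proof.* By (2.3), the integrand is $O(C(\pi)^{|\sigma|-(n-1)a-n-1})$, locally uniformly in $\rho$. So the left side, which we call $L(\rho)$, converges and is continuous. By analytic continuation we may assume that $\rho$ is tempered, that $a$ is small, and that all exponents of $\sigma$ equal $2a$.

For $\tau$ of dimension $n+1$ with positive exponents and $|\tau|<1/2$, put

$$g_\tau(\pi)=\Gamma(\tau\pi^\vee)\in L^2(\mu),\qquad h_\tau(\rho)=\frac{\Gamma(\tau\rho)}{\Gamma(\omega\Lambda^2\tau)}\in L^2(\nu).$$

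Formula (4.4), and (4.3) applied to $\tau\oplus\omega^{-1}\bar\tau'$, give

$$(g_\tau,g_{\tau'})=\det\tau'(-1)^n\frac{\Gamma(\tau\bar\tau')}{\Gamma(\det\tau\det\bar\tau')}=(h_\tau,h_{\tau'}).\tag{4.7}$$

Hence $g_\tau\mapsto h_\tau$ extends to an isometry $\mathcal U$ on the closed span of the $g_\tau$. We will show that $L=\mathcal Ug_\sigma$.

Let $\chi$ be a character with exponent $3/8$, and consider

$$V_\chi=\int\Gamma(\sigma u^\vee)\,\Gamma(\omega\chi u)\,g_{u\oplus\chi}\,\mathcal D\pi .$$

We first check that this converges in norm. By (4.7) and (2.3), the norm of the integrand is

$$\ll_\chi C(\pi)^{-n/2-1/8+O(a)}\,\big(|\Gamma(\pi_{2a}\pi^\vee)|\,C(\pi)^{-5/4}\big)^{1/2}.$$

The first factor lies in $L^2(\mu)$. The second does too if $K_n(3/16)<\infty$, where

$$K_n(b)=\int_{\mathcal T_n}|\Gamma(\pi_{2a}\pi^\vee)|\,|\Gamma(\pi_b)|^4\,d\mu(\pi).$$

For this we use the double integration of Anderson and Gustafson. Integrate $|\Gamma(\pi_a\pi'^\vee)|^2|\Gamma(\pi_b)|^4$ over $\mathcal T_n\times\mathcal T_{n-1}$ in both orders, using (4.4) each time. For $b<1/4$ and $a$ small this gives $K_n(b)=c\,K_{n-1}(a+b)$ with $0<c<\infty$. So $K_n(3/16)$ is finite by induction.

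We may therefore apply $\mathcal U$ under the integral sign. Since $\Lambda^2(u\oplus\chi)=\Lambda^2u\oplus\chi u$,

$$\mathcal UV_\chi(\rho)=\Gamma(\chi\rho)L(\rho).$$

On the other hand, (4.4) evaluates $V_\chi$ pointwise:

$$V_\chi(\pi')=g_\sigma(\pi')\,\frac{\Gamma(\chi\pi'^\vee)\,\Gamma(\chi\omega\sigma)}{\Gamma(\chi\omega\det\sigma/\det\pi')}.$$

Let $\chi$ run through a sequence with conductor tending to infinity. For Archimedean $F$ take $\chi=|\cdot|^{3/8+it}$ with $t\to+\infty$. Then $\Gamma(\chi\tau)\to1$ for every virtual parameter $\tau$ of dimension zero and trivial determinant. This is Deligne's stability theorem [D1, §4], or Stirling's formula.

Put $n_\chi=\Gamma(\chi)^{2n-1}\Gamma(\chi\omega^n)$. Then $V_\chi/n_\chi\to g_\sigma$ and $\Gamma(\chi\rho)/n_\chi\to1$ pointwise. By (2.3), $|V_\chi/n_\chi|\ll|g_\sigma|\,C^{1/4}$ uniformly in $\chi$, and this bound lies in $L^2(\mu)$. So $V_\chi/n_\chi\to g_\sigma$ in norm. It follows that $L=\mathcal Ug_\sigma=h_\sigma$ almost everywhere, and then everywhere by continuity. ∎

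### 4.4. Positive characteristic

Let $F$ have characteristic $p$. For each $l$ there is a local field $F'$ of characteristic zero with $\mathcal O_F/\mathfrak p^l\cong\mathcal O_{F'}/\mathfrak p'^l$. Deligne [D3] identifies their Weil groups modulo the $l$-th upper ramification subgroups. This identification respects class field theory, tensor operations, conductors and, for a matching additive character, local factors.

For large $l$ the fixed data of Theorems 4–6 transfer to $F'$. So do the parts $\{C<q^l\}$ of all the integrals, with their measures. The constants in Lemma 1 and (2.3) are independent of $F'$. Hence these estimates hold for $F$, and over both fields the remaining parts of the integrals are $O(q^{-cl})$ for some $c>0$. Letting $l\to\infty$ proves the theorems for $F$.

### 4.5. Explicit cases

Write $\Gamma_{\rm E}$ for Euler's function. For $F=\mathbb C$ and $\psi(z)=e^{\bar z-z}$, the character $z^u\bar z^{\bar u}$ has gamma factor $\Gamma_{\rm E}(u)/\Gamma_{\rm E}(1-\bar u)$. All parameters are sums of characters, and (4.3) and (4.6) are the two integrals of [DMV2] with $N=n+1$. The integer case is $\omega=1$ and the half-integer case is $\omega(z)=z/\sqrt{z\bar z}$.

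For $F=\mathbb R$ and $\psi(t)=e^{2\pi it}$, the characters $|\cdot|^s$ and $\mathrm{sgn}|\cdot|^s$ have gamma factors

$$\Gamma_0(s)=2(2\pi)^{-s}\Gamma_{\rm E}(s)\cos\tfrac{\pi s}2,\qquad\Gamma_1(s)=2i(2\pi)^{-s}\Gamma_{\rm E}(s)\sin\tfrac{\pi s}2 .$$

With $n=1$, $\omega=1$ and $\sigma=\bigoplus_{j=1}^4|\cdot|^{z_j}$, formula (4.3) reads

$$\begin{aligned}&\sum_{\alpha=0,1}\int_0^\infty t\tanh(\pi t)\prod_{j=1}^4\Gamma_\alpha(z_j+it)\Gamma_\alpha(z_j-it)\,dt\\&\quad+\sum_{k=1,3,5,\dots}k\prod_{j=1}^4\frac{(2\pi)^{1-2z_j}\Gamma_{\rm E}(z_j+k/2)}{\Gamma_{\rm E}(1-z_j+k/2)}=4\pi^2\,\frac{\prod_{i<j}\Gamma_0(z_i+z_j)}{\Gamma_0(z_1+\dots+z_4)} .\end{aligned}$$

The sum over $k$ comes from the discrete series.

## 5. Summary

The three $\mathrm{SL}(2,\mathbb C)$ Gustafson integrals hold over every local field, in every rank, and for parameters that need not be sums of characters. The second belongs to the families (4.1) and (4.2), which relate any two ranks for any unitary similitude character. These transformations are the spectral form of the Fourier relation (3.4). The type $A$ transformations and the type II identities, known over $\mathbb C$ from [SS], are not treated here.

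## Appendix A. The spectral limit

Limits of this kind are computed in [B1, Du]. We give a proof by a Gaussian integral, which covers all $\omega$ and the Archimedean fields.

**Lemma A.** *Let $h_s$ be Schwartz functions on $\mathcal T_{2n}$, depending continuously on small $s\ge0$. Then*

$$\lim_{s\to0^+}\frac1{\Gamma(|\cdot|^{ns})}\int_{\det\pi=\omega^{-n}}\Gamma(\omega_s\Lambda^2\pi)h_s(\pi)\,d\mu^0(\pi)=\varkappa_n\int_{\mathcal X_n}h_0(\rho^\vee)\,d\nu(\rho).$$

*Proof.* We work near a point $\tau$ of the fibre. Let $H$ be its centralizer in $\mathrm U(2n)$ and $H_0=H\cap\mathrm{SU}(2n)$. Nearby parameters are $\tau_X=\tau|\cdot|^X$, with $X\in\mathfrak h$ small and taken modulo conjugation.

For a tensor construction $Z$, let $Z^0$ be the space of invariants in $Z(\tau)$. Then

$$\Gamma^\flat_Z(s,X)=\Gamma(Z(\tau_X)_s)\det(s+X\,|\,Z^0)$$

is smooth and nonzero near the origin. By Weyl's integration formula, $\mathcal D\pi$ is the image of $dX/(\operatorname{vol}H\cdot\Gamma^\flat_{\rm End}(0,X))$. If $\Gamma(|\cdot|^s)\sim c/s$, it follows that $d\mu^0$ is the image of

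$$\omega(-1)^n\,\frac{c\,dX}{\operatorname{vol}H_0\cdot\Gamma^\flat_{\rm End}(0,X)},\qquad X\in\mathfrak h_0 .$$

If $\tau^\vee\in\mathcal X_n$, let $K\subset H$ be the symplectic centralizer. In the same way, $\mathcal D\rho$ is the image of $dX/(\operatorname{vol}K\cdot\Gamma^\flat_{\omega{\rm Sym}^2}(0,X))$ on $\mathfrak k$. The number $2^{b}$ in (2.2) counts the components of the centralizer of a generic $X$.

On $\mathfrak k$ we have ${\rm End}=\omega\Lambda^2\oplus\omega{\rm Sym}^2$. Also $\omega(-1)^n\varkappa_{n+1}=\varkappa_n$. Put $V=(\omega\Lambda^2)^0$, a space of skew matrices of complex dimension $d$. It remains to prove, for invariant $g\in C_c^\infty(\mathfrak h_0)$, that

$$\lim_{s\to0^+}\frac{ns}{\operatorname{vol}H_0}\int_{\mathfrak h_0}\frac{g(X)\,dX}{\det(s+X|V)}=\frac1{\operatorname{vol}K}\int_{\mathfrak k}g,\tag{A.1}$$

with a uniform bound by a $C^j$ norm of $g$. The right side is read as zero if $V$ has no invertible element.

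Use the norm $\|Y\|^2=\frac12\operatorname{tr}YY^*$ on all matrices. Put $\hat g(Q)=\int_{\mathfrak h_0}g(X)e^{-\operatorname{tr}XQ}dX$, a Schwartz function of the traceless part $Q_0$ of $Q\in i\mathfrak h$. The Gaussian formula for the inverse determinant gives

$$\int_{\mathfrak h_0}\frac{g(X)\,dX}{\det(s+X|V)}=\pi^{-d}\int_Ve^{-s\|v\|^2}\hat g(vv^*)\,dv.\tag{A.2}$$

If $V$ has no invertible element, then $\|(vv^*)_0\|\gg\|v\|^2$. So (A.2) is bounded and the limit is zero.

Otherwise the unitary elements of $V$ form one orbit $H/K$; let $u$ be its base point. Put $\mathfrak p=\{X\in\mathfrak h:Xu=uX^t\}$, so that $\mathfrak h=\mathfrak k\oplus\mathfrak p$ and $V=\mathfrak p_{\mathbb C}u$. By polar decomposition, every invertible $v$ is $hYuh^t$ with $Y\in i\mathfrak p$ positive, uniquely modulo $K$.

The Jacobian of this parametrization is the determinant of $X\mapsto XY+YX$ on $\mathfrak p$. This is also the Jacobian of $Y\mapsto Q=Y^2$. Write $Q=t\cdot1+Q_0$, so that $dQ=\sqrt n\,dt\,dQ_0$ and $\|v\|^2=nt$. Positivity means $t>t_0(Q_0)$ for some $t_0\ge0$. Thus (A.2) equals

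$$\pi^{-d}\,\frac{\operatorname{vol}H}{\operatorname{vol}K}\,\frac{\sqrt n}{ns}\int\hat g(Q_0)\,e^{-nst_0(Q_0)}\,dQ_0 .$$

By Fourier inversion the last integral tends to $\pi^{d-1}\int_{\mathfrak k}g$. Since $\operatorname{vol}H=\pi n^{-1/2}\operatorname{vol}H_0$, we get (A.1) and the uniform bound.

For non-Archimedean $F$, a finite partition of unity finishes the proof. For Archimedean $F$, the spaces of invariants jump along hyperplanes $t_i=t_j$ and $t_i+t_j=\mathrm{const}$, and only finitely many arrangements occur. Choose a partition of unity with bounded multiplicity, diameters and derivatives, in which each piece stays a fixed distance from the hyperplanes that miss its base point. By Stirling's formula, the functions $(\Gamma^\flat)^{\pm1}$ have polynomially bounded derivatives on these pieces. The rapid decay of $h_s$ then justifies summing (A.1). ∎

## Appendix B. Proof of Lemma 1

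Let $F$ be Archimedean. Up to a fixed shift, $\rho$ has infinitesimal character $(\pm\lambda_j)$. Put $T_j=(1+|\lambda_j|)^{[F:\mathbb R]}$, so that $C(\rho)\asymp\prod T_j^2$. By Stirling's formula the density (2.2) is $O(\prod T_j^{2n-1})$. A dyadic box in the $T_j$ has size $O(\prod T_j)$ for the product of Lebesgue and counting measures. Its $\nu$-measure is therefore $O(C^n)$. For $\mu$ the argument is the same, with $C=\prod T_j$ and density $O(\prod T_j^{n-1})$.

Let $F$ be $p$-adic. Changing $\psi$ only rescales the measures, so take $\psi$ of conductor $\mathcal O$. Let $K_c\subset \mathrm{GL}_k(\mathcal O)$ be defined by $eg\equiv e\bmod\mathfrak p^c$. It has volume $\asymp q^{-kc}$.

A tempered representation with $C\le q^c$ contains a $K_c$-fixed newform $W^\circ$ with $W^\circ(1)=1$ [JPS1]. Its values on the torus of $P$ are $\delta^{1/2}$ times Schur polynomials in numbers of modulus at most one [M]. Hence $\|W^\circ\|\ll1$. The Plancherel formula for the characteristic function of $K_c$, with $k=n$, gives the bound for $\mu$.

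For $\nu$, take $k=2n$. We apply Lemma 2, whose proof did not use Lemma 1. Choose $l\ge1$ with $\omega$ trivial on $1+\mathfrak p^l$. Consider Howe's group

$$J=\{p\in P:\ p_{ij}-\delta_{ij}\in\mathfrak p^{\,l(1+2i-2j)}\},$$

with character $\psi_J(p)=\psi(\sum p_{i,i+1})$. This character agrees with $\theta$ on $J_S$, so $\Psi_1(hp)=\theta(h)^{-1}\psi_J(p)^{-1}$ defines a function on $P$ supported on $P_SJ$.

The function $\int_{N_S\backslash N}\Psi_1(up)\psi(u)\,du$ transforms by characters under $N$ on the left and $J$ on the right. Comparing these characters column by column shows that it is supported on $NJ\subset NP(\mathcal O)$.

Its value at $1$ is the volume of $(N\cap J)_S\backslash(N\cap J)$. Indeed, $J$ has an Iwahori factorization, and the orbits of $\epsilon$ under $N$ and under the lower triangular group meet only in $\epsilon$. So $N\cap P_SJ=N_S(N\cap J)$.

Average $\Psi_1$ over $P(\mathcal O)$ and rescale. We obtain a right $P(\mathcal O)$-invariant function $\Psi_0$ whose Whittaker integral is supported on $NP(\mathcal O)$ and equals $1$ at the identity. Its size and support are controlled by $q,n,l$.

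Define $\Psi\in\mathcal S_n$ by $\Psi(pg,e)=\Psi_0(p)/\operatorname{vol}K_c$ for $p\in P$ and $g\in K_c$, and by zero elsewhere. Then $f_\Psi$ is supported on $NK_c$, and

$$B_1(\rho^\vee)=\sum_W|W(1)|^2,$$

summed over an orthonormal basis of the $K_c$-fixed vectors of $\rho$. This is nonnegative, and it is $\gg1$ when $C(\rho)\le q^c$.

On the other side, $|\Psi|\ll q^{2nc}$. In the integral $\mathcal P(\Psi)$, the variable $u$ stays in a compact set independent of $c$. The variable $v$ satisfies $(0,v_1,\dots,0,v_n)u\equiv e\bmod\mathfrak p^c$, which confines it to a set of volume $O(q^{-nc})$. Since $\nu\geq0$, Lemma 2 gives

$$\nu\{C\le q^c\}\ll\mathcal P(\Psi)\ll q^{nc},$$

with constants depending only on $q,n,l$. ∎

## References

[B1] R. Beuzart-Plessis, Plancherel formula for $\mathrm{GL}_n(F)\backslash\mathrm{GL}_n(E)$ and applications to the Ichino–Ikeda and formal degree conjectures for unitary groups, *Invent. Math.* 225 (2021), arXiv:1812.00047.

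[B2] R. Beuzart-Plessis, Archimedean theory and $\epsilon$-factors for the Asai Rankin–Selberg integrals, in *Relative Trace Formulas*, Springer, 2021.

[CS] Y. Chen, B. Sun, Schwartz homologies of representations of almost linear Nash groups, *J. Funct. Anal.* 280 (2021).

[CST] J. Cogdell, F. Shahidi, T.-L. Tsai, Local Langlands correspondence for $\mathrm{GL}_n$ and the exterior and symmetric square $\varepsilon$-factors, *Duke Math. J.* 166 (2017).

[D1] P. Deligne, Les constantes des équations fonctionnelles des fonctions $L$, *Lecture Notes in Math.* 349, 1973.

[D2] P. Deligne, Les constantes locales de l'équation fonctionnelle de la fonction $L$ d'Artin d'une représentation orthogonale, *Invent. Math.* 35 (1976).

[D3] P. Deligne, Les corps locaux de caractéristique $p$, limites de corps locaux de caractéristique 0, in *Représentations des groupes réductifs sur un corps local*, Hermann, 1984.

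[DM] S. Derkachov, A. Manashov, On complex gamma-function integrals, *SIGMA* 16 (2020), 003.

[DMV1] S. Derkachov, A. Manashov, P. Valinevich, Gustafson integrals for $\mathrm{SL}(2,\mathbb C)$ spin magnet, arXiv:1612.00727.

[DMV2] S. Derkachov, A. Manashov, P. Valinevich, $\mathrm{SL}(2,\mathbb C)$ Gustafson integrals, *SIGMA* 14 (2018), 030.

[Du] N. Duhamel, Formule de Plancherel sur $GL_n\times GL_n\backslash GL_{2n}$, arXiv:1912.08497.

[FZ] Z. Fu, Y. Zhu, Selberg integral over local fields, *Forum Math.* 31 (2019).

[G] R. Gustafson, Some $q$-beta and Mellin–Barnes integrals on compact Lie groups and Lie algebras, *Trans. Amer. Math. Soc.* 341 (1994).

[HII] K. Hiraga, A. Ichino, T. Ikeda, Formal degrees and adjoint $\gamma$-factors, *J. Amer. Math. Soc.* 21 (2008).

[J] H. Jacquet, Archimedean Rankin–Selberg integrals, *Contemp. Math.* 489 (2009).

[JLST] D. Jiang, D. Liu, B. Sun, F. Tian, Local Jacquet–Shalika integrals and modifying factors, arXiv:2609.05220.

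[JPS1] H. Jacquet, I. Piatetski-Shapiro, J. Shalika, Conducteur des représentations du groupe linéaire, *Math. Ann.* 256 (1981).

[JPS2] H. Jacquet, I. Piatetski-Shapiro, J. Shalika, Rankin–Selberg convolutions, *Amer. J. Math.* 105 (1983).

[JS] H. Jacquet, J. Shalika, Exterior square $L$-functions, in *Automorphic Forms, Shimura Varieties, and $L$-functions II*, 1990.

[L] W.-C. W. Li, Barnes' identities and representations of GL(2). II, *J. Reine Angew. Math.* 345 (1983).

[LM] E. Lapid, Z. Mao, A conjecture on Whittaker–Fourier coefficients of cusp forms, *J. Number Theory* 146 (2015).

[M] N. Matringe, Essential Whittaker functions for GL($n$), *Doc. Math.* 18 (2013).

[R] E. Rains, Transformations of elliptic hypergeometric integrals, *Ann. of Math.* 171 (2010).

[Ra] R. Raghunathan, On the exterior square $\varepsilon$-factors of $GL_n$, arXiv:2607.04908.

[Sh] F. Shahidi, A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups, *Ann. of Math.* 132 (1990).

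[She] D. She, Local Langlands correspondence for the twisted exterior and symmetric square $\epsilon$-factors of $\mathrm{GL}_n$, *Manuscripta Math.* (2024).

[SS] G. Sarkissian, V. Spiridonov, Complex and rational hypergeometric functions on root systems, arXiv:2407.05348.
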